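\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\vol}{\operatorname{Vol}}

\title{Computing the Volume of a Restricted Independent Set Polytope
by Counting Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Gamarnik and Smedira:
the volume of the polytope
$\{x\in[0,1-\alpha]^V: x_u+x_v\le 1 \text{ for all } uv\in E\}$
can be approximated deterministically in quasi-polynomial time when $\alpha$ is
close enough to $1/2$. We treat the whole interval $[0,\alpha]$ as one
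unoccupied state and cut the rest of the range into small cells. The volume is
then, up to a small error, the partition function of an ordinary hard-core
model. Its activity is so low that correlation decay follows from a Lipschitz
bound on a function of one variable.

The argument works for $\alpha>1/2-1/(4\Delta+6)$, where $\Delta$ is the
maximum degree of the graph, and this contains the range of the original
theorem. For $\Delta=3$ the condition is $\alpha>4/9$, in place of
$\alpha>0.488$.
\end{abstract}

\section{Introduction}

This paper is about approximating the volume of a polytope without using
randomness. Exact computation of the volume is \#P-hard~\cite{DF}. Dyer, Frieze
and Kannan~\cite{DFK} showed that a randomized algorithm can approximate it in
polynomial time, even for a general convex body given by an oracle. In the
oracle model no deterministic algorithm can do the same~\cite{BF}, but that
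lower bound says nothing about polytopes given by their inequalities.

For counting problems on graphs, efficient deterministic approximation is often
possible. The two main tools are the correlation decay method of
Weitz~\cite{Weitz} and of Bandyopadhyay and Gamarnik~\cite{BG}, and the
interpolation method of Barvinok~\cite{Barvinok,PR}. Gamarnik and
Smedira~\cite{GS} brought the first of these to volume computation. They
considered the linear programming relaxation of the independent set problem on
a graph of maximum degree $\Delta$, with every variable restricted to
$[0,1-\alpha]$. They obtained a quasi-polynomial time algorithm for $\alpha$
above a threshold $\alpha_\Delta=1/2-\Theta(1/\Delta^2)$. Their proof
discretizes the polytope into a spin system with many values per node. It then
identifies a class of vectors of conditional marginals that is preserved by the
recursion, and bounds the gradient of the recursion on this class through two
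separate estimates of its partial derivatives.

Bencs and Regts~\cite{BR} later reached $\alpha\ge 1/2-C/\Delta$ for a small
constant $C>0$, in polynomial time for fixed $\Delta$. They expand the volume
over forests using Penrose's lemma, find a zero-free disk for the resulting
polynomial, design an exact algorithm for the integrals in its coefficients,
and apply the interpolation method. Guo and Vishvajeet~N~\cite{GN} recovered
this as a special case of a result on hypergraph matching polytopes, using the
cluster expansion and exact volume algorithms.

We now describe a shorter route to the theorem of~\cite{GS}. A coordinate in
$[0,\alpha]$ cannot take part in a violated constraint, so there is no need to
subdivide this interval. We call such a coordinate unoccupied, and we split
only $(\alpha,1-\alpha]$ into $N$ equal cells. Placing $x_v$ in one of these
cells is regarded as occupying a node of an auxiliary graph, whose edges join
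incompatible placements. Feasible choices of cells are then exactly the
independent sets of the auxiliary graph. Its degree is at most $(\Delta+1)N$,
and each occupied node carries the weight $(1-2\alpha)/(\alpha N)$. The product
of these two numbers does not depend on $N$, and it is less than one when
$\alpha$ is near $1/2$. In this regime the usual recursion for independent sets
contracts for an immediate reason. The proof needs neither vectors of
marginals, nor complex zeros, nor any exact volume algorithm, and it relies on
no outside result.

The tools themselves are standard. The recursion is the classical node deletion
identity (see~\cite{SS}), and truncating it is Weitz's algorithm~\cite{Weitz}
in its easiest regime. Rewriting a spin system as a hard-core model is an old
device in statistical mechanics. The closest earlier use of it that we know is
by Friedrich, G\"obel, Katzmann, Krejca and Pappik~\cite{FGKKP}, who discretize
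the hard-sphere and Widom--Rowlinson models into hard-core models and thereby
obtain quasi-polynomial deterministic algorithms. The fact that values in
$[0,\alpha]$ are harmless enters the estimates of both~\cite{GS} and~\cite{BR}.
Our contribution is to notice that this fact turns the volume problem itself
into a hard-core model.

Section~\ref{sec:def} states the theorem and sets up the auxiliary graph and
its recursion. The recursion is verified in Section~\ref{sec:rec}, shown to
contract in Section~\ref{sec:decay}, and turned into an algorithm in
Section~\ref{sec:alg}. Section~\ref{sec:vol} compares the partition function
with the volume and completes the proof. Section~\ref{sec:barrier}, which the
proof does not use, derives a polynomial time version from a recent result of
Yin and Zhang~\cite{YZ} and explains where the reduction stops.

\section{Definitions and the Main Result}\label{sec:def}

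Let $G=(V,E)$ be a simple graph with $m$ nodes and maximum degree $\Delta$. For
$\alpha\in(0,1)$, the restricted independent set polytope is
\[
\PP=\PP_{\rm IS}(G,\alpha)
=\{x\in[0,1-\alpha]^V:\ x_u+x_v\le 1\ \text{ for all } uv\in E\}.
\]
If $\Delta=0$ or $\alpha\ge 1/2$, this is a cube of volume $(1-\alpha)^m$. We
therefore assume $\Delta\ge1$ and $\alpha<1/2$. The threshold $\alpha_\Delta$
of~\cite{GS} is the solution of
\begin{equation}\label{eq:threshold}
\frac{2\Delta(1-\alpha)}{\alpha}
\left(\frac{(1-\alpha)^\Delta}{\alpha^\Delta}-1\right)=1 .
\end{equation}
(The exponent is printed in~\cite{GS} as a node degree $d$ and is applied there
with $d=\Delta$.) The left side decreases from $\infty$ to $0$ on $(0,1/2]$ and
is negative on $(1/2,1)$, so the solution is unique. The quantity that governs
our proof is
\[
c=(\Delta+1)\,\frac{1-2\alpha}{\alpha}.
\]

\begin{theorem}[Volume Approximation]\label{thm:main}
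There is a deterministic algorithm that, given a graph $G$, a value
$\alpha>\alpha_\Delta$ and $\epsilon\in(0,1/2]$, outputs a number $\tilde V$
with
\[
1-\epsilon\le\frac{\tilde V}{\vol(\PP_{\rm IS}(G,\alpha))}\le 1+\epsilon
\]
in time $(m/\epsilon)^{O(\log(m/\epsilon))}$. The implied constant is absolute.
The same algorithm works whenever $c<1$, that is, for
$\alpha>1/2-1/(4\Delta+6)$, with the exponent multiplied by $1/(1-c)$.
\end{theorem}

For $\epsilon>1/2$ one runs the algorithm with $\epsilon=1/2$. Time is measured
in arithmetic operations. For rational input the same bound holds for bit
operations, up to a factor polynomial in the input length (see
Section~\ref{sec:alg}).

Next we define the auxiliary graph. Fix an integer $N\ge2$ and put
\[
h=\frac{1-2\alpha}{N},\qquad \lambda=\frac h\alpha,\qquad
L=\{\alpha+h,\ \alpha+2h,\ \ldots,\ \alpha+Nh\}.
\]
The interval $[0,\alpha]$ and the cells $(a-h,a]$, $a\in L$, partition
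$[0,1-\alpha]$. Let $H$ be the graph on the node set $W=V\times L$ in which two
distinct nodes $(u,a)$ and $(v,b)$ are adjacent when
\[
u=v,\qquad\text{or}\qquad uv\in E\ \text{ and }\ a+b>1 .
\]
The maximum degree $D$ of $H$ is at most $(\Delta+1)N$, and hence
\begin{equation}\label{eq:degree}
\lambda D\le c .
\end{equation}
For $U\subseteq W$, the hard-core partition function of $U$ at activity
$\lambda$ is
\[
Z(U)=\sum_{\substack{I\subseteq U\\ I\text{ independent in }H}}\lambda^{|I|}.
\]
We will see in Section~\ref{sec:vol} that $\alpha^mZ(W)$ is close to
$\vol(\PP)$.

To estimate $Z(W)$ we work with the ratios
\[
R(U,A)=\frac{Z(U)}{Z(U\setminus A)}\ \ge 1,\qquad A\subseteq U\subseteq W.
\]
Since $Z(\emptyset)=1$, we have $Z(W)=R(W,W)$. Fix a linear order on $W$. Given
$A\subseteq U$ and $w\in A$, write
\[
U_w=U\setminus\{w'\in A: w'\le w\},\qquad
A_w=\{w'\in U_w: w'\text{ is adjacent to }w\}.
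\]

\begin{proposition}[Recursion]\label{prop:rec}
For all $A\subseteq U\subseteq W$,
\[
R(U,A)=\prod_{w\in A}\left(1+\frac{\lambda}{R(U_w,A_w)}\right).
\]
\end{proposition}

\section{Proof of the Recursion}\label{sec:rec}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
An independent subset of $U_w\cup\{w\}$ either omits $w$, or contains $w$ and
avoids $A_w$. Hence
\[
Z(U_w\cup\{w\})=Z(U_w)+\lambda Z(U_w\setminus A_w),
\]
and the factor indexed by $w$ equals $Z(U_w\cup\{w\})/Z(U_w)$. As the nodes of
$A$ are deleted from $U$ in order, these factors telescope to
$Z(U)/Z(U\setminus A)$.
\end{proof}

\section{Proof of Correlation Decay}\label{sec:decay}

We cut the recursion off at depth $k$ by defining
\begin{equation}\label{eq:trunc}
R_0(U,A)=1,\qquad
R_{k+1}(U,A)=\prod_{w\in A}\left(1+\frac{\lambda}{R_k(U_w,A_w)}\right).
\end{equation}
All of these numbers are at least $1$.

\begin{lemma}[Geometric Decay]\label{lem:decay}
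For all $k\ge0$ and $A\subseteq U\subseteq W$,
\[
|\ln R_k(U,A)-\ln R(U,A)|\le\lambda|A|\,c^k .
\]
\end{lemma}

\begin{proof}
We use induction on $k$. Proposition~\ref{prop:rec} gives
$1\le R(U,A)\le(1+\lambda)^{|A|}$, which settles the case $k=0$. On
$[0,\infty)$, the function $s\mapsto\ln(1+\lambda e^{-s})$ has derivative at
most $\lambda$ in absolute value. Comparing~\eqref{eq:trunc} with
Proposition~\ref{prop:rec} factor by factor, we obtain
\begin{align*}
|\ln R_{k+1}(U,A)-\ln R(U,A)|
&\le\lambda\sum_{w\in A}|\ln R_k(U_w,A_w)-\ln R(U_w,A_w)|\\
&\le\lambda\sum_{w\in A}\lambda|A_w|\,c^k\ \le\ \lambda|A|\,c^{k+1},
\end{align*}
where the last step uses $\lambda|A_w|\le\lambda D\le c$
from~\eqref{eq:degree}.
\end{proof}

\section{An Algorithm for the Partition Function}\label{sec:alg}

The algorithm evaluates~\eqref{eq:trunc} exactly as written.

\begin{algorithm}[H]
\caption{$\operatorname{Ratio}(U,A,k)$}
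\begin{algorithmic}[1]
\State \textbf{if} $k=0$ \textbf{then return} $1$
\State \textbf{return}
$\prod_{w\in A}\bigl(1+\lambda/\operatorname{Ratio}(U_w,A_w,k-1)\bigr)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Estimating the Partition Function]\label{lem:alg}
If $c<1$ and $k\ge1$, then $\operatorname{Ratio}(W,W,k)$ runs in time
$(mN)^{O(k)}$ and returns a number $\hat Z$ with
$|\ln\hat Z-\ln Z(W)|\le mc^k$.
\end{lemma}

\begin{proof}
The error bound is Lemma~\ref{lem:decay} with $U=A=W$, because
$\lambda|W|=mc/(\Delta+1)\le m$. The recursion has depth $k$, and each call
makes at most $|W|=mN$ further calls and does a polynomial amount of other
work.
\end{proof}

For rational $\alpha$ no rounding is needed. The algorithm evaluates an
arithmetic formula in $1$ and $\lambda$ of size $T=(mN)^{O(k)}$. If $\lambda$
has $\ell$ bits, then every intermediate fraction has $O(T\ell)$ bits, so the
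bit cost is polynomial in $T$ and $\ell$.

\section{From Independent Sets to Volumes}\label{sec:vol}

\begin{lemma}[Volume Sandwich]\label{lem:vol}
For every $\alpha\in(0,1/2)$ and $N\ge2$,
\[
(1-2h)^m\vol(\PP)\le\alpha^mZ(W)\le\vol(\PP).
\]
\end{lemma}

\begin{proof}
An independent set $I$ of $H$ contains at most one node $(v,a)$ for each
$v\in V$. Let $B_I$ be the box whose side in coordinate $v$ is $(a-h,a]$ if
$(v,a)\in I$, and $[0,\alpha]$ if $I$ has no such node. These boxes are
disjoint, and $B_I$ has volume
$h^{|I|}\alpha^{m-|I|}=\alpha^m\lambda^{|I|}$. Their union $B$ therefore has
volume $\alpha^mZ(W)$, and it suffices to show that
\[
(1-2h)\PP\subseteq B\subseteq\PP .
\]

Let $x\in B_I$ and $uv\in E$. If $x_u\le\alpha$ or $x_v\le\alpha$, then
$x_u+x_v\le\alpha+(1-\alpha)=1$. Otherwise $I$ contains nodes $(u,a)$ and
$(v,b)$. They are not adjacent, so $x_u+x_v\le a+b\le1$. Thus $x\in\PP$.

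Now let $x\in(1-2h)\PP$ and put $I=\{(v,a)\in W: a-h<x_v\le a\}$. This set has
at most one node for each $v$. If $(u,a),(v,b)\in I$ and $uv\in E$, then
$a+b<x_u+x_v+2h\le1$. Thus $I$ is independent, and $x\in B_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $c<1$. Take $N=\lceil4m/\epsilon\rceil$, let $k$ be the least
integer with $mc^k\le\epsilon/2$, and output
\[
\tilde V=\alpha^m\operatorname{Ratio}(W,W,k).
\]
Since $h\le1/N$, we have $(1-2h)^m\ge1-\epsilon/2$. Lemmas~\ref{lem:alg}
and~\ref{lem:vol} now give
\[
1-\epsilon\le(1-\epsilon/2)\,e^{-\epsilon/2}
\le\frac{\tilde V}{\vol(\PP)}\le e^{\epsilon/2}\le1+\epsilon .
\]
Also $mN\le5m^2/\epsilon$ and $k\le\lceil\ln(2m/\epsilon)/(1-c)\rceil$, so the
running time is $(m/\epsilon)^{O(\log(m/\epsilon)/(1-c))}$.

It remains to check that $\alpha>\alpha_\Delta$ implies $c<3/4$. Put
$t=(1-2\alpha)/\alpha$, so that $c=(\Delta+1)t$ and $(1-\alpha)/\alpha=1+t$.
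The left side of~\eqref{eq:threshold} is less than $1$, and
$(1+t)^\Delta-1\ge\Delta t$, so
\[
2\Delta^2\,t(1+t)<1 .
\]
For $\Delta\ge2$ this gives $c<(\Delta+1)/(2\Delta^2)\le3/8$. For $\Delta=1$ it
gives $t<3/8$, and hence $c<3/4$.
\end{proof}

\section{Extensions and Barriers for Smaller $\alpha$}\label{sec:barrier}

Lemma~\ref{lem:vol} holds for every $\alpha\in(0,1/2)$, so any algorithm for
the hard-core model may be used in place of Section~\ref{sec:alg}. Let
$\lambda_{\rm c}(D)=(D-1)^{D-1}/(D-2)^D$ be the tree uniqueness threshold. Yin
and Zhang~\cite[Theorem~1]{YZ} recently proved the following. For fixed
$\delta\in(0,1)$, the hard-core partition function of an $n$-node graph of
maximum degree $D\ge3$, at any activity
$0\le\lambda\le(1-\delta)\lambda_{\rm c}(D)$, can be approximated
deterministically to relative error $\epsilon$ in time
$(n/\epsilon)^{O_\delta(1)}$.

\begin{corollary}[Polynomial Time]\label{cor:poly}
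Fix $\delta\in(0,1)$. If $c\le(1-\delta)e$, then a number $\tilde V$ as in
Theorem~\ref{thm:main} can be computed deterministically in time
$(m/\epsilon)^{O_\delta(1)}$.
\end{corollary}

\begin{proof}
Take $N=\lceil4m/\epsilon\rceil$, so that $D\ge N-1\ge3$. We have
\[
\lambda_{\rm c}(D)=\frac1{D-2}\left(1+\frac1{D-2}\right)^{D-1}>\frac eD ,
\]
so~\eqref{eq:degree} gives $\lambda\le(1-\delta)\lambda_{\rm c}(D)$. Approximate
$Z(W)$ to relative error $\epsilon/2$ by the algorithm of~\cite{YZ}, multiply
by $\alpha^m$, and apply Lemma~\ref{lem:vol}.
\end{proof}

This covers every fixed $\alpha>(\Delta+1)/(2\Delta+2+e)$, for example
$\alpha\ge0.374$ when $\Delta=3$. Unlike Theorem~\ref{thm:main}, the corollary
depends on a substantial outside result.

We do not expect a general hard-core algorithm to go further. If $v$ has degree
$\Delta$ in $G$, then $(v,1-\alpha)$ has degree $(\Delta+1)N-1$ in $H$. So
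$\lambda D\to c$ as $N\to\infty$, while $D\lambda_{\rm c}(D)\to e$. For $c>e$
and large $N$ the activity is therefore above the uniqueness threshold, where
approximation on general graphs of maximum degree $D$ is intractable unless
$\mathrm{NP}=\mathrm{RP}$~\cite{SlySun}. The volume itself remains tractable
with randomness~\cite{DFK}, so progress along these lines would have to use
more about $H$ than its degree. We leave open the case $c\ge e$, and with it
the unrestricted polytope $\alpha=0$.

\end{document}
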